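\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\resord}{residual-order}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A Short Proof for the Increase of the Residual Order]{A Short Proof of the Hauser--Perlega Theorem on the Increase of the Residual Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14E15}

\begin{abstract}
Hauser and Perlega determined the conditions which an ideal in positive characteristic must satisfy if a permissible blowup preserves its order and raises its residual order. We give a short, self-contained proof of their theorem, for arbitrary ideals and centers. It compares the degrees of a monomial before and after the blowup, and needs no cleaning process.
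\end{abstract}

\maketitle

\section{Introduction}

\noindent In characteristic zero, singularities are resolved by attaching to each point a string of orders of ideals and showing that suitable blowups lower this string \cite{Hir64, Vil89, BM97, EH02}. The first entry is the order $c$ of the defining ideal $J$. For the second, one forms the coefficient ideal of $J$ in a hypersurface of maximal contact, removes the exceptional monomial, and takes the order of what is left. As long as $c$ does not drop, this entry cannot rise.

In characteristic $p>0$ one uses instead a hypersurface which maximizes the order of the coefficient ideal. The resulting number, the \emph{residual order}, can rise. Moh bounded the increase under one blowup for equations $z^{p^e}+F(x)$ \cite{Moh87}. Hauser described the points where it occurs and named them kangaroo points \cite{Hau08, Hau10}. The general result is due to Hauser and Perlega \cite{HP19a}. In outline it reads as follows; section 3 has the full statement.

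\begin{unnumberedtheorem}
Suppose that a permissible blowup preserves the order $c=mp^e$ of $J$, where $p\nmid m$, and raises the residual order. Then $e\geq1$, and the weighted initial forms of minimal weight of the elements of $J$ are constant multiples of one polynomial $(z^{p^e}+F(x))^m$. The form $F$ and its exceptional exponents satisfy explicit differential and arithmetic conditions. The increase is at most $c!/p$.
\end{unnumberedtheorem}

The proof in \cite{HP19a} is the only published one we know in this generality. It has three stages. First, a lemma on coordinate changes is applied repeatedly to build a hypersurface which has weak maximal contact both before and after the blowup. Second, the initial forms are computed coefficient by coefficient, through several descending inductions. Third, the conditions on $F$ are derived.

We replace the first two stages by two short arguments. For the first, take \emph{any} hypersurface upstairs which witnesses the increase, and discard the terms of its equation whose degree is too high to matter. A look at the constant term of one element of $J$ shows that the remaining terms respect the weights downstairs. For the second, the conditions now known for the initial forms define a graded algebra which is stable under Hasse derivatives and has at most one dimension in each degree. This forces the shape $(z^{p^e}+F)^m$.

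The third stage is not new. There we use Moh's device of differentiating away $p^e$-th powers, and the jet computation of \cite{HP19a}, in condensed form. From \cite{HP19a} we also take the coordinates in which the blowup is monomial, and the remark that a translation of $z$ preserves leading coefficients. That stability under Hasse derivatives produces purely inseparable generators is a classical principle \cite{Hir70, Gir75}, which also underlies \cite{Kaw07, BV13}. No result of these papers is used in the proof.

For cleaning processes see \cite{BV13, Per20}, for sequences of blowups see \cite{HP19b}, and for the resolution of surfaces by a modified residual order see \cite{HP24}.

\section{Setting}

\noindent Let $\K$ be an algebraically closed field of characteristic $p>0$. Let $R=\K[[z,x]]$, $x=(x_1,\ldots,x_n)$, with maximal ideal $\mm$, and put $Q=\K[[x]]$. Elements of $R$ are expanded as $f=\sum_i f_iz^i$ with $f_i\in Q$. The \emph{coefficient ideal} in $V=V(z)$ of an ideal $J$ of order $c\geq 1$ is
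\[K=\coeff_V(J)=\sum_{i<c}(f_i,\ f\in J)^{\frac{c!}{c-i}}\subset Q.\]
We write $o=\ord K$ and call
\[w=\frac{o}{c!}=\min_{f\in J,\ i<c}\ \frac{\ord f_i}{c-i}\geq 1\]
the \emph{slope} of $V$ for $J$. For real $\kappa\geq1$, the slope is at least $\kappa$ if and only if $J\subset\sum_{i=0}^c z^i\mm^{\lceil(c-i)\kappa\rceil}$. Indeed, both conditions say that all elements of $J$ have weighted order at least $c\kappa$ when $z$ has weight $\kappa$ and the $x_j$ have weight $1$. Hence the slope depends only on $V$ and $J$, and:
\begin{itemize}
\item[(S1)] The slope exceeds $1$ if and only if $J\subset(z^c)+\mm^{c+1}$.
\item[(S2)] If the slope is at least $\kappa>1$, it remains so when an element of order at least $\kappa$ is added to $z$.
\end{itemize}
We write $\init_w(f)$ for the initial form of $f$ with respect to the weights $(w,1,\ldots,1)$.

A regular hypersurface has \emph{weak maximal contact} with $J$ if its slope is maximal among all regular hypersurfaces, and if its strict transform under the blowup of an equimultiple regular center inside it contains the points where the order of $J$ stays constant. As in \cite{HP19a}, this slope is assumed finite. Let $D$ be the normal crossings divisor defined by $\prod_jx_j^{s_j}$. Then $V$ is \emph{compatible} with $D$ if $K=M\cdot I$ for $M=(\prod_jx_j^{s_j})$ and some ideal $I$ of $Q$. If $V$ has both properties, the \emph{residual order} of $J$ is $\ord I$. Thus
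\begin{equation}\label{res}
\resord_D(J)=\sup_U\ \ord\coeff_U(J)-\ord D,
\end{equation}
where $U$ runs over all regular hypersurfaces. We use \eqref{res} as the definition in general. It agrees with the definition of \cite{HP19a} whenever that one applies.

Let $V$ have both properties. A \emph{permissible} blowup has a center $P=(z,\,x_j:j\in S)$ with $\ord_PJ=c$ and $\ord_PI=\ord I$. A point where the order stays constant lies on the strict transform of $V$. After renumbering, the completed local blowup at this point is the inclusion $R\subset R'=\K[[z',x']]$ given by
\[z=x_1z',\qquad x_j=x_1(x_j'+t_j)\ \text{ for }j\in S^*,\qquad x_j=x_j'\ \text{ for }j\notin S^*.\]
Here $1\in S$, $S^*=S\setminus\{1\}$ and $t_j\in\K$. We put $t_j=0$ for $j\notin S^*$, and
\[t=(t_1,\ldots,t_n),\qquad T=\{1\}\cup\{j:t_j\neq0\}.\]
Parameters $(z,x)$ in which $V$, $D$ and the blowup have this form are called \emph{subordinate}. The \emph{weak transform} $J'$ is generated by the elements $f'=x_1^{-c}f$, $f\in J$. The \emph{transform} $D'$ of $D$ is its strict transform plus $(\ord_PK-c!)$ times the exceptional divisor. Permissibility gives $\ord_PK=o-\sum_{j\notin S}s_j$, so
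\begin{equation}\label{D}
\ord D'=\sum_{j\notin T}s_j+o-\sum_{j\notin S}s_j-c!.
\end{equation}

The \emph{Hasse derivatives} with respect to a variable $X$ are given by $\partial_{X^k}X^\beta=\binom{\beta}{k}X^{\beta-k}$. From $(1+X)^{p^a\beta}=(1+X^{p^a})^\beta$ one reads off that, in $\K$,
\begin{equation}\label{binom}
\binom{p^a\beta}{k}=0\quad\text{for }0<k<p^a,\qquad\binom{p^a\beta}{p^a}=\beta.
\end{equation}

\section{Results}

\noindent The assertions are numbered as in \cite{HP19a}.

\begin{unnumberedtheorem}[Hauser--Perlega]
Let $V$ have weak maximal contact with $J$ and be compatible with $D$. Let $R\subset R'$ be a permissible completed local blowup, written in subordinate parameters. Suppose that
\[\ord J'=\ord J=c\qquad\text{and}\qquad\resord_{D'}(J')>\resord_D(J).\]
Write $c=mq$ with $q=p^e$ and $p\nmid m$. Then:
\begin{enumerate}
\item $e\geq1$.
\item $w=o/c!$ is an integer, and $w\geq2$.
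\item There is a form $F\in\K[x]$ of degree $wq$, not a $q$-th power, such that each $f\in J$ of minimal weighted order $cw$ satisfies $\init_w(f)=\gamma\cdot(z^q+F)^m$ for some $\gamma\in\K^*$.
\item Write $F=x^rG$ with $x^r=\prod_{i\in T}x_i^{r_i}$ and $r_i=\ord_{(x_i)}F$, and let $v=\deg G$. Let $Q_T=(x_j-t_jx_1:2\leq j\leq n)$. Then
\[\ord_{Q_T}^{\,\mathrm{mod}\,q}F:=\max_{N\in\K[x]}\ord_{Q_T}(F+N^q)>v.\]
\end{enumerate}
Let $\ell<e$ be maximal such that $F$ is a $p^\ell$-th power. Denote by a bar the residue modulo $p^{\ell+1}$, and by $b$ the number of $i\in T$ with $\ol{r_i}\neq0$. The inequality in \textup{(4)} has the following consequences.
\begin{enumerate}\setcounter{enumi}{4}
\item With $\lfloor-\rfloor_v$ denoting the $v$-jet, there is $N\in\K[x_2,\ldots,x_n]$ such that
\[G((1,x_2,\ldots,x_n)+t)=\Big\lfloor N^q\prod_{i\in T\setminus\{1\}}(x_i+t_i)^{-r_i}\Big\rfloor_v.\]
\item $\sum_{i\in T}\ol{r_i}\leq(b-1)p^{\ell+1}$. Equivalently, $\sum_{i\in T}\ol{r_i}+\ol v\neq b\,p^{\ell+1}$.
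\item $F\in\K[x_i^{p^\ell},x_j^q:i\in T,\ j\notin T]$.
\item For $i\in T$ one has $x_i^{p^\ell}\partial_{x_i^{p^\ell}}F=x^rH_i$, where $H_i$ is a polynomial in the $(x_j-t_jx_1)^{p^\ell}$, $j\in T\setminus\{1\}$, and the $x_k^q$, $k\notin T$.
\item $\resord_{D'}(J')\leq\resord_D(J)+c!/p$.
\end{enumerate}
\end{unnumberedtheorem}

\noindent\textbf{Comments.} (a) Like the proof in \cite{HP19a}, ours gives (9) with $c!/p^{e-\ell}$ in place of $c!/p$.

(b) The bound is attained in the following example from \cite{Hau08}. Take $p=2$, $J=(z^2+x_1^3x_2^3(x_1+x_2)^2)$, $s=(3,3)$, and the point blowup with $t_2=1$. The residual order goes from $2$ to $3$.

(c) As in the proof in \cite{HP19a}, coefficient ideals are formed in the subring $Q=\K[[x]]$. This is no restriction. If $K=M\cdot I$ holds for another section of $R\to R/(z)$, with image $\K[[\wt x]]$ and $\wt x_j\equiv x_j$ modulo $z$, run the proof in the parameters $(z,\wt x)$. They have the same $S$ and $t$, and $D$ enters only through the numbers $s_j$ and \eqref{D}. Since $w>1$, the weighted initial forms in the two systems are the same polynomials.

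\section{Auxiliary Results}

\noindent We keep the hypotheses of the theorem and put $\sigma_j=s_j/c!$. Call $B\in\K[x]$ \emph{$i$-admissible} if it is zero, or homogeneous of degree $iw$ with $\ord_{(x_j)}B\geq i\sigma_j$ for all $j$. For $f\in J$, let $\Phi_f$ be the part of $f$ of weight $cw$. Since $K\subset M$,
\[\Phi_f=\sum_{i=0}^cB_iz^{c-i}\qquad\text{with $B_i$ $i$-admissible.}\]

In the coordinates $y_j=x_j-t_jx_1$ we have $Q_T=(y_2,\ldots,y_n)$, and the blowup is monomial: $y_j=y_1x_j'$ for $j\in S^*$, and $y_j=x_j'$ otherwise. So each monomial of $Q'=\K[[x']]$ is a Laurent monomial $y^\alpha$, in which only $\alpha_1$ can be negative. It has
\[\text{\emph{old degree} }\ |\alpha|\geq 0\qquad\text{and}\qquad\text{\emph{new degree} }\ |\alpha|+\sum_{j\in S^*}\alpha_j,\]
the latter being its degree in $x'$. For an element of $Q'$, let $\ord$ and $\ord'$ be the least old and the least new degree of its monomials. Thus $\ord$ extends the order of $Q$, and $\ord'$ is the order of $Q'$. Put
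\[\theta=2w-\sum_{j\in T}\sigma_j-\sum_{j\notin S}\sigma_j.\]
By \eqref{D}, $\ord D'+\ord I=c!\,(\theta-1)$. Fix any $\eps>0$ such that the residual order increases by at least $c!\,\eps$, and put $\lambda=\theta+\eps$. Then \eqref{res} says that
\begin{equation}\label{hyp}
\text{some regular hypersurface has slope at least $\lambda-1$ for $J'$.}
\end{equation}
The following statement turns this into a condition on the polynomials $\Phi_f$.

\begin{proposition}
We have $w>1$. Moreover, there is $\eta\in\K[x']$, zero or homogeneous of old degree $w$, such that for all $f\in J$ and $0\leq i\leq c$ the coefficient of $z^{c-i}$ in $\Phi_f(z+\eta)$ has $\ord'\geq i\lambda$.
\end{proposition}

Two lemmata prepare the proof. The first explains the number $\theta$, and the second compares the tangent cones of $J$ and $J'$.

\begin{lemma}\label{bound}
A non-zero $i$-admissible polynomial $B$ satisfies $\ord'B\leq i\theta$.
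\end{lemma}

\begin{proof}
Write $B=C\prod_j x_j^{k_j}$ with $k_j\geq i\sigma_j$, where $j$ runs over the indices in $T$ and those outside $S$. These $x_j$ have $\ord'x_j=1$. The form $C$ has $\ord'C\leq2\deg C$, as does every monomial in $y$ of its degree. Hence $\ord'B\leq2iw-\sum_jk_j\leq i\theta$.
\end{proof}

\begin{lemma}\label{cone}
If a regular hypersurface $V(u)$ has slope $>1$ for $J'$, then $w>1$ and $V(u)=V(z'-g)$ for some non-unit $g\in Q'$.
\end{lemma}

\begin{proof}
Let $f^{(c)}$ be the homogeneous part of degree $c$ of $f\in J$. As $J\subset P^c$, it is a form in $z$, $y_1$ and $y_{S^*}=(y_j)_{j\in S^*}$. Set $x_j'=0$ for all $j\notin S^*$. This turns $f'$ into $f^{(c)}(z',1,x'_{S^*})$, a polynomial of degree at most $c$, and it turns the linear part of $u$ into a linear form $L(z',x'_{S^*})$. By (S1) for $J'$, the polynomial is a constant multiple of $L^c$. So $f^{(c)}\in\K\cdot L(z,y_{S^*})^c$ for all $f\in J$.

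Some $f^{(c)}$ is non-zero, so $L\neq0$. By (S1), the hypersurface $L(z,y_{S^*})=0$ has slope $>1$ for $J$. Since $w$ is the maximal slope, $w>1$. Now (S1) gives $f^{(c)}\in\K z^c$, whence $L\in\K^*z'$. By Weierstrass preparation, $u$ is a unit times $z'-g$.
\end{proof}

\begin{proof}[Proof of the proposition]
Choose $f\in J$ and $i\geq1$ with $\ord f_{c-i}=iw$, and let $B$ be the initial form of $f_{c-i}$. The coefficient of $(z')^{c-i}$ in $f'$ is $y_1^{-i}f_{c-i}$, and $f'$ has order at least $c$. With Lemma \ref{bound} this gives
\[2i\leq\ord'f_{c-i}\leq\ord'B\leq i\theta.\]
So $\lambda-1>1$. By \eqref{hyp} and Lemma \ref{cone}, $w>1$ and some $V(z'-g)$ has slope at least $\lambda-1$ for $J'$. By (S2) we may delete from $g$ all terms of new degree at least $\lambda-1$. Then $h=y_1g$ is a polynomial, and \emph{all its monomials have new degree less than $\lambda$}.

For any $f\in J$, write $f(z+h)=\sum_i\wt f_iz^i$ in $Q'[[z]]$. Then $f'=\sum_iy_1^{i-c}\wt f_i\,(z'-g)^i$, so the bound on the slope reads
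\begin{equation}\label{tilde}
\ord'\wt f_{c-i}\geq i\lambda\qquad\text{for }0\leq i\leq c.
\end{equation}

We claim that $\ord h\geq w$. Suppose that $k=\ord h<w$, and let $h_k$ be the part of $h$ of old degree $k$. Note that $k\geq1$, since $y_1$ divides $h$ in $Q'$. By (S1) there is $f\in J$ with $f_c(0)=1$. In $\wt f_0=\sum_if_ih^i$, the terms with $i<c$ have $\ord\geq(c-i)w+ik>ck$, and those with $i>c$ have $\ord\geq ik>ck$. So the part of $\wt f_0$ of old degree $ck$ is $h_k^c\neq0$. Its monomials have new degree less than $c\lambda$, contradicting \eqref{tilde}.

Let $\eta$ be the part of $h$ of old degree $w$. Give $z$ the weight $w$ and $y^\alpha$ the weight $|\alpha|$. By the claim, $\Phi_f(z+\eta)$ is the part of weight $cw$ of $f(z+h)$, for every $f\in J$. Its coefficients are therefore partial sums of the series $\wt f_i$, and \eqref{tilde} applies to them.
\end{proof}

\section{Proof of the Theorem}

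\noindent\emph{Assertions \textup{(1)} to \textup{(3)}.} For $k\geq0$, let $A_k$ be the vector space of polynomials $\Phi=\sum_{i=0}^kB_iz^{k-i}$ such that, for every $i$,
\begin{itemize}
\item $B_i$ is $i$-admissible, and
\item the coefficient of $z^{k-i}$ in $\Phi(z+\eta)$ has $\ord'\geq i\lambda$.
\end{itemize}
By the proposition, $\Phi_f\in A_c$ for all $f\in J$. Clearly $A_kA_l\subset A_{k+l}$. Also $\partial_{z^j}A_k\subset A_{k-j}$, because Hasse derivatives commute with the translation by $\eta$.

Let $\Phi\in A_k$ be non-zero, with leading term $B_iz^{k-i}$. Translation does not change this term, so Lemma \ref{bound} gives $i\lambda\leq\ord'B_i\leq i\theta$. As $\lambda>\theta$, we get $i=0$. Thus
\begin{equation}\label{key}
\text{an element of $A_k$ is determined by its coefficient $B_0\in\K$ of $z^k$.}
\end{equation}

Take a non-zero $\Phi_f$, scaled to be monic. By \eqref{binom}, $\Psi=m^{-1}\partial_{z^{c-q}}\Phi_f\in A_q$ is monic. So $A_c=\K\Psi^m$ by \eqref{key}. For $0<j<q$, the element $\partial_{z^j}\Psi$ of $A_{q-j}$ has $B_0=\binom qj=0$, and hence vanishes. Its constant term is the coefficient of $z^j$ in $\Psi$. Therefore $\Psi=z^q+F$, where $F$ is $q$-admissible and
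\begin{equation}\label{F}
\ord'(F+\eta^q)\geq q\lambda.
\end{equation}

If $F=C^q$, then every $\Phi_f$ is a constant multiple of $(z+C)^c$. Then $V(z+C)$ has slope $>w$, contrary to the maximality of $w$. So $F$ is not a $q$-th power, and in particular $q>1$. This proves (1) and (3). Lemma \ref{bound} gives $\ord'F<q\lambda$, so $\eta\neq0$ by \eqref{F}. The old degree $w$ of $\eta$ is then an integer, and $w>1$ yields (2).

\medskip\noindent\emph{Assertion \textup{(4)}.} Put $\mu=\ord_{Q_T}^{\,\mathrm{mod}\,q}F$ and expand $F$ in $y$. As $\K$ is perfect, $\mu$ is the least value of $\alpha_2+\dots+\alpha_n$ over the monomials $y^\alpha$ of $F$ which are not $q$-th powers. Such a monomial survives in $F+\eta^q$, so \eqref{F} gives $qw+\sum_{j\in S^*}\alpha_j\geq q\lambda$. Since $F$ is $q$-admissible, $\alpha_j\geq q\sigma_j$ for $j\notin S$, and $r_j\geq q\sigma_j$ for $j\in T$. Hence
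\begin{equation}\label{mu}
\mu\ \geq\ q(\lambda-w)+q\sum_{j\notin S}\sigma_j\ =\ qw-q\sum_{j\in T}\sigma_j+q\eps\ \geq\ v+q\eps.
\end{equation}
This proves (4). For (5) to (8) we use only (2), (3) and $\mu>v$.

\medskip\noindent\emph{Assertions \textup{(5)} and \textup{(6)}.} Write $\Gamma^*=\Gamma((1,x_2,\ldots,x_n)+t)$ for $\Gamma\in\K[x]$, and let $\nn=(x_2,\ldots,x_n)\subset\K[[x_2,\ldots,x_n]]$. This substitution maps forms of degree $k$ bijectively onto polynomials of degree at most $k$. It sends $y_2,\ldots,y_n$ into $\nn$, and $x_i$ to a unit for $i\in T$. By (4) there is a polynomial $N$ with
\[(x^r)^*\,G^*\equiv N^q\pmod{\nn^{v+1}}.\]
Dividing by the unit $(x^r)^*$ gives (5), since $\deg G^*\leq v$.

Let $\rho=p^{\ell+1}$, a divisor of $q$, and put $d_i=\ol{-r_i}$ for $i\in T$. Then $|d|=b\rho-\sum_{i\in T}\ol{r_i}$. Moreover $|d|\equiv v$ modulo $\rho$, because $|r|+v=qw$. The two versions of (6) read $|d|\geq\rho$ and $|d|\neq\ol v$, so they are equivalent. Suppose that they fail. Then $v=|d|+k\rho$ with $k\geq0$ and $(k+1)\rho>v$. Choose a form $C$ of degree $k$ with
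\[(x^{(r+d)/\rho})^*\,C^*\equiv N^{q/\rho}\pmod{\nn^{k+1}}.\]
Raising this to the power $\rho$ shows that $(x^dC^\rho)^*\equiv G^*$ modulo $\nn^{v+1}$. Both $x^dC^\rho$ and $G$ are forms of degree $v$, so they are equal. Then $F=x^{r+d}C^\rho$ is a $\rho$-th power, contrary to the choice of $\ell$. This proves (6).

\medskip\noindent\emph{Assertions \textup{(7)} to \textup{(9)}.} Let $0<k<q$. The operator $x_j^k\partial_{x_j^k}$ multiplies $x^\beta$ by $\binom{\beta_j}{k}$. So $x_j^k\partial_{x_j^k}F=x^rH_{j,k}$, where the monomials of $H_{j,k}$ are among those of $G$. The derivative $\partial_{x_j^k}$ kills $q$-th powers by \eqref{binom}, and lowers $\ord_{Q_T}$ by at most $k$ by the Leibniz rule. Since $\ord_{Q_T}x_j$ is $0$ for $j\in T$ and $1$ for $j\notin T$, we obtain
\begin{equation}\label{H}
\ord_{Q_T}H_{j,k}\geq\mu-k\quad(j\in T),\qquad\ord_{Q_T}H_{j,k}\geq\mu\quad(j\notin T).
\end{equation}

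A non-zero form of degree $v$ has $\ord_{Q_T}\leq v<\mu$. Hence $H_{j,k}=0$ for $j\notin T$ and all $0<k<q$. By \eqref{binom}, every exponent of such an $x_j$ in $F$ is divisible by $q$. This is (7).

For $i\in T$, put $H_i=H_{i,p^\ell}$. Its monomials occur in $G$, so it is a form of degree $v$ in the $y_j^{p^\ell}$, and it involves the $x_k$ with $k\notin T$ only through $x_k^q$. By \eqref{H}, $\ord_{Q_T}H_i>v-p^\ell$. So $y_1$ does not occur in $H_i$, which is (8).

Finally, $F$ is not a $p^{\ell+1}$-th power. By (7) and \eqref{binom}, $H_i\neq0$ for some $i\in T$, and then \eqref{H} gives $\mu\leq v+p^\ell$. Comparing with \eqref{mu} yields $\eps\leq p^{\ell-e}\leq1/p$. This holds whenever the residual order increases by at least $c!\,\eps$, so (9) follows. \qed

\end{document}
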